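# ON THE EXISTENCE OF STATIONARY CRITICAL HAWKES PROCESSES

Claude

*Autonomous unpublished manuscript*

We consider multitype marked Hawkes processes at the critical point. For arbitrary excitation kernels and arbitrary laws of the marks, we give a necessary and sufficient condition for the existence of a stationary version with finite intensity. For the classical process with kernel $h$, the condition is that $1/(1-\widehat h)$ be square integrable near the origin. This completes results of Brémaud and Massoulié [*J. Appl. Probab.* **38** (2001) 122–135] and disproves a conjecture of Kirchner. When the condition holds, we describe all stationary laws. For power-law kernels and marks, we also determine when a stationary version exists in the presence of immigration.

**1. Introduction and statement of results.** A *Hawkes process* is a point process in which every point raises the rate of later points. We work with $d\ge1$ types and with random marks, which measure the fertility of the points. The data are an *immigration rate* $\nu\in[0,\infty)^d$, probability laws $\pi_i$ on $[0,\infty)$, and integrable *kernels* $h_{ij}:\mathbb R\to[0,\infty)$ that vanish on $(-\infty,0]$.

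Let $N$ be a point process on $E=\mathbb R\times\{1,\dots,d\}\times[0,\infty)$ with finitely many points in each bounded time interval. The coordinates of a point $(s,i,\kappa)$ are its time, type and mark. Let $\mathcal F_t$ be generated by the points with times at most $t$. We call $N$ a Hawkes process if points of type $j$ arrive with the $(\mathcal F_t)$-intensity

$$\lambda_j(t)=\nu_j+\sum_{(s,i,\kappa)\in N,\ s<t}\kappa\,h_{ij}(t-s)\tag{1.1}$$

and receive independent marks with law $\pi_j$. The *classical* process has $d=1$ and $\kappa\equiv1$.

We use the equivalent branching description of Hawkes and Oakes [9] (see also [5], Chapters 6 and 7). A point $(s,i,\kappa)$ has children of type $j$ at the times of a Poisson process with intensity $\kappa h_{ij}(\cdot-s)$. Let $C_{s,i}$ be the *cluster* formed by a randomly marked root of type $i$ at time $s$ and all its descendants. Then (1.1) says that, for each $t$ and conditionally on $\mathcal F_t$, the points after $t$ form a union of independent clusters. The roots of type $j$ form a Poisson process with intensity

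$$\nu_j+\sum_{(s,i,\kappa)\in N,\ s\le t}\kappa\,h_{ij}(r-s),\qquad r>t.\tag{1.2}$$

Put $M_{ij}=\int h_{ij}$. Throughout the paper the process is critical, in the following sense.

ASSUMPTION 1.1.

(A1) *Each $\pi_i$ has mean one.*

(A2) *The matrix $M$ is irreducible and has spectral radius one.*

We write $\mu$ for the positive row vector with $\mu M=\mu$ and $\sum_i\mu_i=1$.

Taking expectations in (1.1) shows that a stationary critical process can have finite intensity only if $\nu=0$. Every point must then have an infinite line of ancestors, although each cluster is finite. Brémaud and Massoulié [3] discovered that such processes exist. In the classical case they constructed them for kernels with $h(t)\sim ct^{-1-\alpha}$ and $0<\alpha<1/2$, and ruled them out when $\int th(t)\,dt<\infty$. Kernels of this type are also used to model financial data [8].

Kirchner [11] proved that existence forces the random walk with steps $X-X'$ to be transient, where $X,X'$ are independent with density $h$. He conjectured that this condition is also sufficient, and left the multitype case open. In [12] he characterized the survival of a related limiting construction by the local finiteness of an infinite random tree, in the spirit of Kallenberg's backward method [10], and derived sufficient conditions. To our knowledge, no necessary and sufficient condition on the kernel has been available, even for the classical process.

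Our starting point is the method of Roitershtein [14] for subcritical multitype branching processes with immigration. He splits the population into the progenies of successive waves of immigrants and obtains a stationary version by admitting waves from time $-\infty$ on. This version is coupled with the original process, because the progeny of the particles present at a fixed time dies out. We use the same decomposition, but when $\nu=0$ the progeny of the remote past is the whole process. We therefore measure its effect on a fixed window by a *flux*, and ask whether the flux survives as the cutting time tends to $-\infty$. The flux equals a source term minus a loss term caused by branching. The main step (Proposition 2.2) shows that if the loss is strictly smaller than the source, then it can be absorbed in a convolution inequality in an Orlicz norm. This requires no regularity of the kernels or the marks.

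We now state the results. Let $H=(h_{ij})$ and $U=\sum_{n\ge0}H^{*n}$, so that $U_{ij}$ is the mean measure of the times of the type $j$ points in $C_{0,i}$. Define

$$\psi_i(s)=\int(e^{-\kappa s}-1+\kappa s)\,\pi_i(d\kappa),\qquad s\ge0.\tag{1.3}$$

When $d=1$ we omit the indices.

THEOREM 1.2. *Let Assumption 1.1 hold and let $\nu=0$. There is a stationary Hawkes process that has finite intensity and is not almost surely empty if and only if*

$$\int_{\mathbb R}\psi_i\big(U_{ii}([t,t+1])\big)\,dt<\infty\qquad\text{for } i=1,\dots,d.\tag{1.4}$$

For marks of finite variance the condition can be read from the Fourier transform $\widehat H(\omega)=\int e^{\mathrm i\omega t}H(t)\,dt$.

COROLLARY 1.3. *If every $\pi_i$ has finite variance, then* (1.4) *is equivalent to*

$$\int_{-1}^1\frac{d\omega}{|\det(I-\widehat H(\omega))|^2}<\infty .\tag{1.5}$$

REMARK 1.4. (i) Consider the classical process with $\int_t^\infty h=t^{-\alpha}L(t)$, where $0<\alpha<1$ and $L$ is slowly varying. As $\omega\to0$, both $|1-\widehat h(\omega)|$ and $1-|\widehat h(\omega)|^2$ are of order $|\omega|^\alpha L(1/|\omega|)$ (see [2], Section 8.1). Thus the process exists exactly when $\alpha<1/2$, or when $\alpha=1/2$ and $\int^\infty dt/(tL(t)^2)<\infty$. By the Chung–Fuchs criterion, the walk with steps $X-X'$ is transient for every $\alpha<1$. Hence *the conjecture of* [11] *is false*. The one-sided stable densities of index $\alpha\in[1/2,1)$ are counterexamples.

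(ii) The function $|1-\widehat h|^{-2}$ already appears in [3] as a spectral density, and for one type and finite variance the sufficiency of (1.5) is a second moment statement close to those of [3, 12]. The main new points are necessity and the treatment of arbitrary marks. Related thresholds for particular motions are known for branching particle systems [7] and for tree-indexed simple random walk [1].

(iii) Finite intensity is part of the problem as posed in [3, 11]. When (1.4) fails and $\nu=0$, we make no claim about solutions of infinite intensity.

When (1.4) holds, no assumption on the intensity is needed. The next theorem extends decomposition and uniqueness results obtained in [3, 11] for the classical process.

THEOREM 1.5. *Let Assumption 1.1 and* (1.4) *hold, and let $\nu=0$. For each $\rho\ge0$ there is an infinitely divisible stationary Hawkes law $P_\rho$ with intensity vector $\rho\mu$. The law of every stationary Hawkes process is a mixture of the laws $P_\rho$.*

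We turn to $\nu>0$, where a stationary version must have infinite intensity. Sornette [15] has recently argued that heavy-tailed marks can produce such a version. The following theorem gives conditions on both sides. The first condition in part (a) is the one found by Foster and Williamson [6] for Galton–Watson processes with immigration.

THEOREM 1.6. *Let Assumption 1.1 hold, with $d=1$ and $\nu>0$, and put $h_1(t)=\int_{t-1}^th$.*

(a) *If a stationary Hawkes process exists, then*

$$\int_0^1\frac{s\,ds}{\psi(s)}<\infty\qquad\text{and}\qquad\int_0^\infty\psi^{-1}(h_1(t))\,dt<\infty.$$

*In particular, for marks of finite variance none exists, whatever the kernel.*

(b) *Let $1<\gamma<1+\alpha<2$. If $h(t)\le Ct^{-1-\alpha}$ for $t\ge1$ and $\psi(s)\ge cs^\gamma$ for $s\le1$, with $c>0$, then a stationary Hawkes process exists.*

COROLLARY 1.7. *Let Assumption 1.1 hold with $d=1$. Suppose that $h(t)\sim ct^{-1-\alpha}$ and $\pi((x,\infty))\asymp x^{-\gamma}$ at infinity, where $c,\alpha>0$ and $\gamma>1$.*

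(a) *For $\nu=0$, a nonzero stationary version with finite intensity exists if and only if $(1-\alpha)\min(\gamma,2)>1$.*

(b) *For $\nu>0$, a stationary version exists if and only if $\gamma<1+\min(\alpha,1)$.*

Section 2 introduces the flux and proves the main estimate. Theorem 1.2 and Corollary 1.3 are proved in Section 3, Theorem 1.5 in Section 4, and the last two results in Section 5.

**2. The flux from the remote past.** For a measure $\sigma$ on $[0,\infty)$ and a function $g$, write

$$(\sigma\star g)(s)=\int g(s+y)\,\sigma(dy).$$

This is convolution with the reflection of $\sigma$, so it commutes with other convolutions. We identify densities with measures.

Let $T_{ii}=\delta_0$. For $j\ne i$, let $T_{ij}$ be the sum of $h_{ii_1}*\cdots*h_{i_{n-1}j}$ over all paths of types from $i$ to $j$ that do not return to $i$. Put $F_i=\sum_jT_{ij}*h_{ji}$. Splitting paths at their visits to $i$ gives

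$$U_{ii}=\sum_{n\ge0}F_i^{*n},\qquad U_{ij}=U_{ii}*T_{ij}.\tag{2.1}$$

If $r$ is a positive right eigenvector of $M$, then $(M_{ij}r_j/r_i)$ is an irreducible stochastic matrix with invariant measure $(\mu_ir_i)$. Its recurrence and the usual formula for the mean number of visits during an excursion show that

$$F_i\text{ is a probability density},\qquad T_{ij}(\mathbb R)=\mu_j/\mu_i .\tag{2.2}$$

In particular, $U_{ii}$ is a renewal measure, and $U_{ij}([t,t+1])$ is bounded in $t$.

Let $\mathcal C$ be the class of bounded measurable $f:E\to[0,\infty)$ that vanish outside a bounded time interval. We write $N(f)$ for the sum of $f$ over the points of $N$. For $f\in\mathcal C$ define

$$v_i(s)=1-\mathbb E\,e^{-C_{s,i}(f)},\qquad z_i=\sum_jh_{ij}\star v_j .$$

Conditioning on the mark and the children of the root gives $1-v_i(s)=\int e^{-f(s,i,\kappa)-\kappa z_i(s)}\pi_i(d\kappa)$. Equivalently,

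$$v_i=z_i+a_i-b_i,\tag{2.3}$$

where the *source* and the *loss* are

$$a_i(s)=\int\big(1-e^{-f(s,i,\kappa)}\big)e^{-\kappa z_i(s)}\,\pi_i(d\kappa),\qquad b_i=\psi_i(z_i).$$

All these functions are nonnegative, bounded, and zero on a right half-line. Moreover, $a_i$ has bounded support. Since $U$ is locally finite, $H^{*n}\star v\to0$ pointwise, and iteration of (2.3) yields

$$v_i=\sum_jU_{ij}\star(a_j-b_j).\tag{2.4}$$

Given $N$, let $Y_i$ be the measure on $\mathbb R$ that puts mass $\kappa$ at $s$ for each point $(s,i,\kappa)$. Put

$$K_{t,i}(s)=\mathbf 1_{\{s\le t\}}\sum_j\int_t^\infty h_{ij}(r-s)v_j(r)\,dr .$$

Laplace functionals determine laws. So, by (1.2), $N$ is a Hawkes process if and only if

$$\mathbb E\big[e^{-N(f)}\mid\mathcal F_t\big]=\exp\Big(-\sum_j\nu_j\int_t^\infty v_j-\sum_iY_i(K_{t,i})\Big)\tag{2.5}$$

for every $t$ and every $f\in\mathcal C$ that vanishes at times $\le t$. With $\bar h_{ij}(x)=\int_x^\infty h_{ij}$, we define the *flux* through time $t$ as

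$$\Phi_f(t)=\sum_i\mu_i\int K_{t,i}=\sum_{i,j}\mu_i\int_t^\infty\bar h_{ij}(r-t)\,v_j(r)\,dr.\tag{2.6}$$

LEMMA 2.1. *For $f\in\mathcal C$, the functions $b_i$ are integrable, and*

$$m(f):=\lim_{t\to-\infty}\Phi_f(t)=\sum_i\mu_i\int_{\mathbb R}(a_i-b_i)\ge0 .$$

*The value $m(f)$ does not change when $f$ is shifted in time.*

PROOF. By Fubini's theorem and $\mu M=\mu$,

$$\sum_i\mu_i\int_t^\infty z_i=\sum_{i,j}\mu_i\int_t^\infty\big(M_{ij}-\bar h_{ij}(r-t)\big)v_j(r)\,dr=\sum_j\mu_j\int_t^\infty v_j-\Phi_f(t).$$

Hence (2.3) gives $\Phi_f(t)=\sum_i\mu_i\int_t^\infty(a_i-b_i)$. Since $\Phi_f\ge0$ and the $a_i$ are integrable, so are the $b_i$, and the limit follows. Shifting $f$ shifts $a_i$ and $b_i$. $\square$

The function $\psi_i$ is convex and strictly increasing, with $\psi_i(0)=\psi_i'(0)=0$ and $\psi_i(s)\le s$. Also, $\psi_i(s)/s^2$ is nonincreasing, because $(e^{-x}-1+x)/x^2=\int_0^1(1-y)e^{-xy}dy$. We use the Luxemburg norm

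$$\|g\|_{\psi_i}=\inf\Big\{c>0:\int\psi_i(|g|/c)\le1\Big\}.$$

It is monotone and continuous along increasing sequences of nonnegative functions. It is at most $\int|g|$, and it is finite exactly when $\int\psi_i(|g|)<\infty$. By Jensen's inequality, convolution with a finite measure multiplies the norm by at most the mass of that measure. Condition (1.4) says that $\|U_{ii}\star\mathbf 1_{[0,1]}\|_{\psi_i}<\infty$ for each $i$.

Let $f_j\in\mathcal C$ be the indicator of the points of type $j$ with times in $[0,1]$.

PROPOSITION 2.2. (a) *If $m(f)>0$ for some $f\in\mathcal C$, then* (1.4) *holds.*

(b) *If* (1.4) *holds, then $m(\theta f_j)/\theta\to\mu_j$ as $\theta\downarrow0$, for each $j$.*

PROOF. (a) Fix $i$, write $\|\cdot\|$ for $\|\cdot\|_{\psi_i}$, and put

$$A=\sum_jT_{ij}\star a_j,\qquad B=\sum_jT_{ij}\star b_j .$$

These functions are nonnegative and integrable. By (2.2) and Lemma 2.1,

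$$\int A-\int B=m(f)/\mu_i>0.\tag{2.7}$$

By (2.1) and (2.4) we have $v_i=U_{ii}\star(A-B)$, and so $v_i-F_i\star v_i=A-B$. Furthermore, $0\le v_i\le z_i+a_i$ and $\int\psi_i(z_i)=\int b_i<\infty$. Therefore $\|v_i\|<\infty$.

For $0<\eta<1$, consider the finite measure $V_\eta=\sum_{n\ge0}\eta^nF_i^{*n}$. Since $V_\eta*(\delta_0-F_i)=\delta_0-(1-\eta)V_\eta*F_i$ and $v_i\ge0$, we obtain

$$V_\eta\star A\le v_i+V_\eta\star B.\tag{2.8}$$

Next let $k(x)=e^{-\varepsilon|x|}$. The inequality $k(x-y)\ge k(x)k(y)$ gives

$$k*A\ge A_\varepsilon k,\qquad\text{where } A_\varepsilon=\int A(y)e^{-\varepsilon|y|}\,dy .$$

By (2.7), we can fix $\varepsilon>0$ so small that $A_\varepsilon>\int B$. Put $g_\eta=V_\eta\star k$. This function is integrable, so $\|g_\eta\|<\infty$. Convolving (2.8) with $k$ gives

$$A_\varepsilon\,g_\eta\le k*v_i+B*g_\eta .$$

We take norms and move the last term to the left-hand side:

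$$\Big(A_\varepsilon-\int B\Big)\|g_\eta\|\le\frac2\varepsilon\,\|v_i\| .$$

The bound does not depend on $\eta$. Letting $\eta\uparrow1$, we find that $\|U_{ii}\star k\|<\infty$. Since $k\ge e^{-\varepsilon}\mathbf 1_{[0,1]}$, this is (1.4) for the type $i$.

(b) Take $f=\theta f_j$, and put $g_i=U_{ij}\star\mathbf 1_{[0,1]}$. By (2.1), (2.2) and (1.4), we have $\int\psi_i(g_i)<\infty$. The inequality $1-e^{-x}\le x$ gives $v_i\le\theta g_i$. Since $H*U\le U$, it also gives $z_i\le\theta g_i$. By convexity and $\psi_i'(0)=0$, the ratio $\psi_i(\theta g_i)/\theta$ decreases to zero as $\theta\downarrow0$. Dominated convergence yields $\theta^{-1}\int b_i\to0$. It also yields $\theta^{-1}\int a_i\to\mathbf 1_{\{i=j\}}$, because $z_i\to0$. Now apply Lemma 2.1. $\square$

**3. The criterion: Proof of Theorem 1.2.** Throughout this section $\nu=0$. Let $\Lambda$ be the measure $\mu_i\,ds\,\pi_i(d\kappa)$ on $E$.

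Suppose first that $N$ is a nonzero stationary Hawkes process with finite intensity. Its mean measure is then at most $c\Lambda$ for some constant $c$. Take $f=\sum_jf_j$. By (2.5), (A1) and (2.6), for every $t<0$,

$$0<1-\mathbb E\,e^{-N(f)}\le\mathbb E\sum_iY_i(K_{t,i})\le c\,\Phi_f(t).$$

Hence $m(f)>0$, and (1.4) follows from Proposition 2.2(a).

For the converse, we release one wave of immigrants after time $t$ and let $t\to-\infty$.

LEMMA 3.1. *For each $\rho\ge0$ there is a stationary Hawkes process $N$ with finite intensity such that*

$$\mathbb E\,e^{-N(f)}=e^{-\rho m(f)},\qquad f\in\mathcal C.\tag{3.1}$$

PROOF. Let $N^t$ be the union of independent clusters whose roots of type $j$ form a Poisson process on $(t,\infty)$ with intensity $\rho\sum_i\mu_i\bar h_{ij}(r-t)$. The mean density of $N^t$ is the unique locally bounded solution of

$$n_j(r)=\rho\sum_i\mu_i\bar h_{ij}(r-t)+\sum_i\int_t^rn_i(s)h_{ij}(r-s)\,ds,\qquad r>t.$$

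This solution is the constant vector $\rho\mu$. Thus the mean measure of $N^t$ is at most $\rho\Lambda$, and the family $(N^t)$ is tight in the vague topology. By (2.6) and Lemma 2.1,

$$\mathbb E\,e^{-N^t(f)}=e^{-\rho\Phi_f(t)}\longrightarrow e^{-\rho m(f)},\qquad f\in\mathcal C.$$

So $N^t$ converges in law, as $t\to-\infty$, to a point process $N$ whose mean measure is at most $\rho\Lambda$.

The Laplace functionals of $N^t$ and $N$ are all $\rho$-Lipschitz on the nonnegative functions in $L^1(\Lambda)$. Approximating by continuous functions with compact support, we obtain

$$\mathbb E\,e^{-N^t(g)}\to\mathbb E\,e^{-N(g)}\qquad\text{for every nonnegative } g\in L^1(\Lambda).\tag{3.2}$$

This proves (3.1). Stationarity follows from the shift invariance of $m$.

It remains to check (2.5). Fix $u\in\mathbb R$. Let $f\in\mathcal C$ vanish at times $\le u$, and let $g\in\mathcal C$ vanish at times $>u$. Put $K(s,i,\kappa)=\kappa K_{u,i}(s)$, where $K_{u,i}$ is built from $f$. Then $\int K\,d\Lambda=\Phi_f(u)<\infty$. For $t<u$, conditioning $N^t$ on its points up to time $u$ gives

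$$\mathbb E\,e^{-N^t(g+f)}=\mathbb E\,e^{-N^t(g+K)}\,\exp\Big(-\rho\sum_{i,j}\mu_i\int_u^\infty\bar h_{ij}(r-t)v_j(r)\,dr\Big).$$

The last factor accounts for the roots that arrive after $u$. It tends to one as $t\to-\infty$, because $v$ is bounded and vanishes on a right half-line. By (3.2),

$$\mathbb E\,e^{-N(g)-N(f)}=\mathbb E\,e^{-N(g)-N(K)}.$$

Since $g$ is arbitrary, this is (2.5) at time $u$. $\square$

Denote the law in Lemma 3.1 by $P_\rho$. It is infinitely divisible by (3.1). If (1.4) holds, then Proposition 2.2(b) gives

$$\mathbb E\,N(f_j)=\lim_{\theta\downarrow0}\rho\,m(\theta f_j)/\theta=\rho\mu_j .$$

This completes the proof of Theorem 1.2, and proves the first assertion of Theorem 1.5.

PROOF OF COROLLARY 1.3. For marks of finite variance, $\psi_i(s)\asymp s^2$ on bounded intervals. So (1.4) means that $U_{ii}\star\mathbf 1_{[0,1]}\in L^2$ for each $i$. By Plancherel's theorem and monotone convergence, this is equivalent to

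$$\sup_{0<\eta<1}\int_{\mathbb R}\frac{\sin^2(\omega/2)}{\omega^2\,|1-\eta\widehat F_i(\omega)|^2}\,d\omega<\infty .$$

Since $F_i$ is a density, $\sup_{|\omega|\ge1}|\widehat F_i(\omega)|<1$, and only the range $|\omega|\le1$ matters. We have $|1-\eta\widehat F_i|\ge\eta|1-\widehat F_i|$, because $\operatorname{Re}(1-\widehat F_i)\ge0$. Together with Fatou's lemma, this shows that the condition is equivalent to $\int_{-1}^1|1-\widehat F_i|^{-2}<\infty$.

Let the superscript $(i)$ denote removal of row and column $i$. The Schur complement formula gives

$$\det(I-\widehat H)=(1-\widehat F_i)\det(I-\widehat H^{(i)}).$$

The spectral radius of $\widehat H^{(i)}(\omega)$ is at most that of $M^{(i)}$, which is less than one by irreducibility. Hence the last determinant is bounded away from zero and infinity. $\square$

**4. The stationary laws: Proof of Theorem 1.5.** Assume (1.4) and $\nu=0$, and fix $f\in\mathcal C$. We first show that the weights $K_{t,i}$ become flat.

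LEMMA 4.1. *For all $i$ and $y\in\mathbb R$, we have $\int|K_{t,i}(s+y)-K_{t,i}(s)|\,ds\to0$ as $t\to-\infty$.*

PROOF. Consider the Markov chain that moves from the time and type $(r,j)$ to $(s,i)$ with density $\mu_ih_{ij}(r-s)/\mu_j$. For $x>t$, let $O^t_{x,l}$ be the density of its first state with time at most $t$, when it starts from $(x,l)$. Started from type $l$, the mean measure of the backward displacements at which the chain has type $j$ is $\mu_jU_{jl}/\mu_l$. Substituting (2.4) in the definition of $K_{t,i}$ therefore gives

$$\mu_iK_{t,i}(s)=\sum_l\mu_l\int_t^\infty(a_l-b_l)(x)\,O^t_{x,l}(s,i)\,dx .$$

A shift by $y$ turns $O^t_{x,l}$ into $O^{t-y}_{x-y,l}$. Since $a_l-b_l$ is integrable, it suffices to show, for fixed $x,y,l$, that in total variation

$$\|O^{t-y}_{x-y,l}-O^{t-y}_{x,l}\|\to0\qquad\text{and}\qquad\|O^{t-y}_{x,l}-O^t_{x,l}\|\to0.\tag{4.1}$$

The backward displacements between successive visits to type $l$ are independent with density $F_l$. For fixed $n$, the $n$th return to $l$ precedes the crossing of level $t-y$ with probability tending to one. So the upper limit of the first distance in (4.1) is at most $\|F_l^{*n}*\delta_y-F_l^{*n}\|$. This tends to zero as $n\to\infty$, as it does for every probability density on $\mathbb R$ ([16], Chapter 3).

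The second distance is at most twice the probability that the chain visits the time interval between $t-y$ and $t$. By Blackwell's renewal theorem, each $U_{jj}([r,r+1])$ has a limit as $r\to\infty$, and (1.4) forces this limit to be zero. By (2.1) and (2.2), the same holds for $U_{jl}$. So the probability tends to zero. $\square$

LEMMA 4.2. *Let $Y$ be a stationary random measure on $\mathbb R$ with finite mean, and let $R=\lim_{L\to\infty}Y([0,L])/L$. Then $Y(K_{t,i})-R\int K_{t,i}\to0$ in $L^1$ as $t\to-\infty$.*

PROOF. Let $K^L_t(s)=L^{-1}\int_0^LK_{t,i}(s-y)\,dy$. The integrals $\int K_{t,i}$ are bounded in $t$ by Lemma 2.1. For fixed $L$, Lemma 4.1 gives $\int|K^L_t-K_{t,i}|\to0$, and hence $\mathbb E|Y(K_t^L)-Y(K_{t,i})|\to0$. By stationarity,

$$\mathbb E\Big|Y(K^L_t)-R\int K_{t,i}\Big|\le\mathbb E\Big|\frac{Y([0,L])}{L}-R\Big|\int K_{t,i}.$$

The mean ergodic theorem makes the right-hand side small for large $L$, uniformly in $t$. $\square$

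Now let $N$ be any stationary Hawkes process, and put

$$R_i=\lim_{L\to\infty}Y_i([-L,0])/L\in[0,\infty].$$

The vector $R$ is shift invariant and $\mathcal F_t$-measurable for every $t$. By the ergodic theorem, the conditional mean measure of $Y_i$ given $R$ is $R_i\,ds$. Taking conditional expectations in (1.1) and using (A1), we get $R=RM$. By irreducibility, either all the $R_i$ are infinite, or $R=\rho\mu$ for a finite random $\rho\ge0$.

We exclude the first possibility. Let $D$ be the event that it occurs. By Proposition 2.2(b), we can choose $f$ with $m(f)>0$. Define

$$Y^n_i(ds)=\mathbf 1_{\{Y_i([s-1,s+1])\le n\}}\,Y_i(ds).$$

These stationary measures have finite means, and their sample intensities $R_i^n$ increase to $R_i$ as $n\to\infty$. By Lemma 4.2,

$$\sum_iY_i(K_{t,i})\ge\Phi_f(t)\min_i\frac{R^n_i}{\mu_i}+o(1)$$

in probability. Since $n$ is arbitrary, the left-hand side tends to infinity in probability on $D$. Then (2.5) gives $\mathbb E[e^{-N(f)};D]=0$. As $N(f)$ is finite, $\mathbb P(D)=0$.

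Finally, for arbitrary $f\in\mathcal C$, apply Lemma 4.2 to $\mathbf 1_{\{\rho\le n\}}Y_i$ and let $n\to\infty$. This shows that $\sum_iY_i(K_{t,i})\to\rho\,m(f)$ in probability. By (2.5), $\mathbb E\,e^{-N(f)}=\mathbb E\,e^{-\rho m(f)}$. Comparison with (3.1) finishes the proof.

**5. Positive immigration: Proof of Theorem 1.6.** Let $d=1$ and $\nu>0$. Let $\Gamma$ be the Lebesgue measure of the union of the intervals $[s,s+1]$, where $s$ runs over the times of the points of a cluster. Take for $f$ the indicator of the times in $[0,1]$. Then $v(s)$ lies between $1-e^{-1}$ and $1$ times the probability that $C_s$ meets $[0,1]$. Hence

$$(1-e^{-1})\,\mathbb E\Gamma\le\int v\le\mathbb E\Gamma .\tag{5.1}$$

LEMMA 5.1. *A stationary Hawkes process exists if and only if $\mathbb E\Gamma<\infty$.*

PROOF. If one exists, then (2.5) gives $0<\mathbb E\,e^{-N(f)}\le\exp(-\nu\int_t^\infty v)$ for all $t<0$. So $\mathbb E\Gamma<\infty$ by (5.1).

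Conversely, as in [9, 14], superpose the clusters of immigrants that arrive on the whole line at rate $\nu$. The number of clusters that meet a given unit interval is Poisson with mean $\nu\,\mathbb E\Gamma$, and each cluster is finite. Thus the superposition is locally finite. It is stationary and satisfies (1.2) by construction. $\square$

PROOF OF THEOREM 1.6(a). Put $G(s)=s-\psi(s)=\int(1-e^{-\kappa s})\pi(d\kappa)$. The family tree of a cluster is a critical Galton–Watson tree with offspring generating function $x\mapsto1-G(1-x)$. Given the tree, the displacements along its edges are independent with density $h$. We bound $\mathbb E\Gamma$ from below in two ways.

First, a line of descent with displacements $X_1,\dots,X_n$ shows that $\Gamma\ge\sum_k\min(1,X_k)$. Choosing a longest line as a function of the tree, we see that $\mathbb E\Gamma<\infty$ implies $\sum_nQ_n<\infty$, where $Q_n$ is the probability that generation $n$ is nonempty. We have $Q_0=1$ and $Q_{n+1}=Q_n-\psi(Q_n)\ge G(1)Q_n$, by concavity of $G$. Since $\psi(s)/s^2$ is nonincreasing,

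$$\int_0^1\frac{s\,ds}{\psi(s)}\le\sum_{n\ge0}Q_n\frac{\psi(Q_n)}{\psi(Q_{n+1})}\le G(1)^{-2}\sum_{n\ge0}Q_n<\infty .$$

For marks of finite variance $\psi(s)\le Cs^2$, so this is impossible.

Second, let $\ell$ be the number of leaves. Suppose that the root is not a leaf, and condition on the tree and on the times $y_1,\dots,y_\ell$ of the parents of the leaves. The times of the leaves are then independent. So $t$ belongs to the union defining $\Gamma$ with probability at least

$$1-\exp\Big(-\sum_{k=1}^\ell h_1(t-y_k)\Big)\ge\frac1\ell\sum_{k=1}^\ell\big(1-e^{-\ell h_1(t-y_k)}\big),$$

by concavity. Integrating in $t$ bounds the conditional mean of $\Gamma$ from below by $\int(1-e^{-\ell h_1})$. This bound also holds when the root is a leaf, since then $\Gamma=1=\int h_1$. Thus

$$\mathbb E\Gamma\ge\int q(h_1(t))\,dt,\qquad\text{where } q(s)=1-\mathbb E\,e^{-s\ell}.$$

Let $p_0=1-G(1)>0$ be the probability of having no children. Conditioning on the first generation gives $\psi(q(s))=p_0(1-e^{-s})$. Since $\psi^{-1}$ is concave, $q(s)\ge(p_0/2)\psi^{-1}(s)$ for $s\le1$. As $h_1\le1$, the second condition follows. $\square$

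PROOF OF THEOREM 1.6(b). Put $w(x)=v(-x)$. Then $w\le1$, $w=0$ on $(-\infty,-1)$, and $w=G(h*w)$ on $(0,\infty)$ by (2.3). Let $\beta=(1+\alpha)/\gamma>1$. For $L\ge2$, define $\bar w=0$ on $(-\infty,-1)$, $\bar w=1$ on $[-1,L]$, and $\bar w(x)=(L/x)^\beta$ for $x>L$. Below, the constants $C$ do not depend on $L$.

Let $x>L$. For $0<y\le x/2$ we have $\bar w(x-y)-\bar w(x)\le C(L/x)^\beta y/x$. Also $\int_0^{x/2}yh(y)\,dy\le Cx^{1-\alpha}$ and $\int\bar w\le CL$. Splitting the convolution at $x/2$, we get

$$h*\bar w(x)-\bar w(x)\le C(L/x)^\beta x^{-\alpha}+CLx^{-1-\alpha}\le CLx^{-1-\alpha}.$$

On the other hand, $\psi(\bar w(x))\ge cL^{1+\alpha}x^{-1-\alpha}$. So for large $L$,

$$h*\bar w\le\bar w+\psi(\bar w)\qquad\text{on }(L,\infty).$$

It follows that $G(h*\bar w)\le\bar w$ there. Indeed, this is clear where $h*\bar w\le\bar w$, and elsewhere $\psi(h*\bar w)\ge\psi(\bar w)$.

The function $G$ is increasing and $1$-Lipschitz. Hence the bounded function $\Delta=(w-\bar w)^+$, which vanishes on $(-\infty,L]$, satisfies $\Delta\le h*\Delta$. Iterating gives $\Delta\le h^{*n}*\Delta\to0$. Thus $\int v\le\int\bar w<\infty$, and (5.1) and Lemma 5.1 apply. $\square$

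PROOF OF COROLLARY 1.7. We have $\psi(s)=\int_0^\infty s(1-e^{-sx})\pi((x,\infty))\,dx$. As $s\to0$, this is of order $s^\gamma$ if $\gamma<2$, of order $s^2\log(1/s)$ if $\gamma=2$, and of order $s^2$ if $\gamma>2$.

(a) Let $\alpha<1$. The strong renewal theorem holds whenever the tail $\bar h$ is regularly varying with index in $(-1,0)$ and $h_1(t)=O(\bar h(t)/t)$; see [4] and the references there. It gives $U([t,t+1])\sim c't^{\alpha-1}$. So (1.4) holds exactly when $(1-\alpha)\min(\gamma,2)>1$.

For $\alpha\ge1$, Wald's identity gives $U([0,L])\ge L/\int_0^L\bar h\ge c''L/\log L$ for large $L$. By Jensen's inequality and the bound $\psi(s)\ge\psi(1)s^2$ for $s\le1$, the integral in (1.4) is infinite.

(b) The first condition of Theorem 1.6(a) forces $\gamma<2$. The second then forces $\gamma<1+\alpha$. Conversely, if $\gamma<1+\min(\alpha,1)$, apply Theorem 1.6(b) with any exponent in $(\gamma-1,\min(\alpha,1))$ in place of $\alpha$. The bound on $h$ is needed there only for large $t$, since $L$ may be taken arbitrarily large. $\square$

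For background on renewal theory and on Laplace functionals of random measures, see [2] and [13].
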